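\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{amsthm}
\usepackage[bookmarks=false]{hyperref}
\usepackage{cite}

\title{Global irregularity of higher dimensional worm domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 32W05 (primary), 32A25, 32T20}


\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
We prove that a non-zero D'Angelo class destroys global regularity of the $\dbar$-Neumann problem on the higher dimensional worm domains of Calamai and Dall'Ara, which settles their conjecture for these domains. The complex manifold in the boundary has arbitrary dimension and topology, the class is arbitrary, and no symmetry of the manifold is assumed. In codimension at least two, the large parameter of the construction has to exceed a further threshold. Regularity fails already for compactly supported data, above a Sobolev exponent determined by a principal Dirichlet eigenvalue.
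\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The $\dbar$-Neumann operator $N_q$ of a smooth bounded pseudoconvex domain is \emph{globally regular} if it preserves smoothness up to the boundary, and \emph{exactly regular} if it preserves every $L^2$ Sobolev space $H^s$, $s\geq 0$. The same terms are used for the Bergman projection $B_q$ onto $\dbar$-closed forms. Global regularity of $B_0$ is known as Condition R. A complex manifold $Y$ in the boundary does not by itself prevent these properties; by a recent example of Wang--Yuan--Zhang \cite{wyz}, it need not even prevent compactness of $N_1$. The relevant invariant is thought to be the \emph{D'Angelo class} $\gamma\in H^1_{\mathrm{dR}}(Y,\R)$, which records how the boundary winds around $Y$ (see \cite{bedford_fornaess, boas_straube, dallara_mongodi}).

Boas--Straube \cite{boas_straube} proved exact regularity when $\overline Y$ contains all points of infinite type and $\gamma=0$. On the Diederich--Fornaess worm \cite{diederich_fornaess}, where $Y$ is an annulus and $\gamma\neq0$, exact regularity was disproved by Barrett \cite{barrett_worm}, following work of Kiselman \cite{kiselman}, and global regularity by Christ \cite{christ}. Calamai--Dall'Ara \cite{calamai_dallara} showed that every strongly pseudoconvex $Y$ and every $\gamma$ occur. They put forward the conjecture that \emph{a non-zero D'Angelo class obstructs global regularity}, and proposed their domains as a test case. Let us describe these domains. \newline

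Let $X$ be a Stein manifold of dimension $m\geq1$ with a K\"ahler metric. Let $Y=\{\delta<0\}$ be a smooth precompact connected domain, with proper defining function $\delta$. Put $\eta=e^{-1/\delta}$ where $\delta>0$, and $\eta=0$ on $\overline Y$. Given $d\geq1$, a real pluriharmonic function $u$ and a smooth function $R>0$ on $X$, consider
\[
W=\{(z,w)\in X\times\C^d\colon\, r:=R^{-1}|w|^2-2\Re(w_1e^{-iu})+\eta<0\}.
\]
We call $W$ a \emph{worm} if it is precompact, smooth and pseudoconvex, and strongly pseudoconvex outside $\Sigma=\overline Y\times\{0\}$. Its D'Angelo class on $Y$ is $\gamma=[2\dd^cu]$, where $\dd^c=i(\partial-\dbar)$. By \cite[Theorem 1 and Section 4]{calamai_dallara}, if $Y$ is strongly pseudoconvex and $\gamma$ is any class, then, after shrinking $X$, there are $\delta$, $u$ and a strictly plurisubharmonic $\sigma>0$ such that $R=(\sigma+K)^{-1}$ gives a worm of class $\gamma$ for arbitrarily large constants $K$.

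We set $n=m+d$, use the product metric, and let $N_q$ and $B_q$ act on $(n,q)$-forms. For a domain $X\subseteq\C^m$ with the Euclidean metric, they are the usual operators on $(0,q)$-forms.

If $\dd h$ is, locally, a smooth representative of $\gamma/2$ on $\overline Y$, and $\Delta$ is the Laplace--Beltrami operator, then $-e^{-sh}\Delta e^{sh}$ is a globally defined operator on $Y$. When $\gamma\neq0$, its principal Dirichlet eigenvalue vanishes for exactly one $s=s_0>0$ (Lemma \ref{lem:eigenvalue}). We call $s_0$ the \emph{critical exponent}. Our main result is the following:

\begin{thm}\label{thm:main}
Let $W$ be a worm with $\gamma\neq0$, and let $s>s_0$. If $d\geq2$, assume that $\|\dd\log R\|_{C^1(\overline Y)}$ is less than a suitable positive constant depending only on $Y$, the metric, $\gamma$, $d$ and $s$. Then:
\begin{enumerate}
\item there is an $(n,m-1)$-form $f\in C_0^\infty(W)$ such that $B_{m-1}f\notin H^s(W)$,
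\item $N_m$ is not globally regular, and neither are $N_{m-1}$ (if $m\geq2$) and $N_{m-2}$ (if $m\geq3$).
\end{enumerate}
\end{thm}

The assumption on $R$ holds for $R=(\sigma+K)^{-1}$ as soon as $K$ is large. Together with known results, this gives a characterization.

\begin{cor}\label{cor:main}
Let $W\subseteq\C^n$ be one of the $C^\infty$-smooth domains constructed in \cite{calamai_dallara}, with $K$ sufficiently large if $d\geq2$. The following are equivalent:
\begin{enumerate}
\item $\gamma=0$,
\item every $N_q$ is exactly regular,
\item every $N_q$ is globally regular,
\item $N_m$ is globally regular,
\item the Diederich--Fornaess index of $W$ is one.
\end{enumerate}
If $Y$ is a Riemann surface, they are also equivalent to Condition R.
\end{cor}

Indeed, (1) implies exact regularity of all $N_q$ and $B_q$ by \cite{boas_straube}, and (1) is equivalent to (5) by \cite{dallara_mongodi} (see \cite[Section 5]{calamai_dallara}). Theorem \ref{thm:main} closes the circle. It is proved in Section \ref{sec:proof}, using the computations of Section \ref{sec:preliminary}, an estimate below the critical exponent (Section \ref{sec:estimate}) and the study of a model problem (Section \ref{sec:model}). \newline

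The closest earlier results are Christ's theorem and the extensions of Barrett's theorem to rotationally symmetric domains in higher dimension \cite{barrett_sahutoglu, krantz_peloso_stoppato}. Christ restricts to one Fourier mode of the rotations of the annulus, proves a priori estimates for all $s$ outside a discrete set, and contradicts Barrett's theorem. For a general $Y$ there are no such modes, and if the periods of $\gamma$ are incommensurable there is no reason for the exceptional exponents to be discrete. Moreover, for $m\geq2$ even the failure of exact regularity was left open in \cite{calamai_dallara}.

We prove no estimate on $W$ above $s_0$. Instead, we construct a form with a singularity of order about $s_0$ along $\Sigma$ that is almost closed and almost orthogonal to all closed forms. Two facts make this possible. In degree $m$ the limit operator on $Y$ is scalar, so its first resonance is simple. And the ``cap'' $\eta$ perturbs the limit operator at frequency $e^x$ by $O(1/x)$, which a weight convex in $x$ can absorb even when there is no spectral gap.

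Several of our tools are borrowed. The use of a dilation invariant limit and of its poles comes from \cite{kiselman, barrett_worm, barrett_sectorial}. Section \ref{sec:estimate} is a quantitative form of the vector field method of \cite{boas_straube}. Lemma \ref{lem:eigenvalue} rests on a classical symmetrization of the principal eigenvalue (cf.~\cite{holland}). Lemma \ref{lem:resolvents} uses Agmon's weighted energy method, and Lemma \ref{lem:inverse} combines the Ehrenpreis--Malgrange division argument \cite[Section 7.3]{hormander} with convexity ideas in the spirit of \cite{agmon_nirenberg}. What we do not prove is listed in Section \ref{sec:open}.

\section{The fibers and the critical exponent}\label{sec:preliminary}

From now on $W$ is a worm with $\gamma\neq0$. Norms are normalized so that $|\dd f|^2=|\partial f|^2+|\dbar f|^2$, and $\iota_\beta$ is the pointwise adjoint of $\beta\wedge$. Put
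\[
\xi=1-R^{-1}e^{-iu}w_1,\qquad \alpha=\dbar(\log R+iu),\qquad a=\alpha+\overline\alpha .
\]
The real form $a=\dd\log R-\dd^cu$ is closed and represents $-\gamma/2$. Let $X_0=\{\delta<\delta_0\}$, where $\delta_0>0$ is so small that $\eta<R/2$ on $\overline{X_0}$ and $\dd\delta\neq0$ on $\overline{X_0}\setminus Y$; one more smallness condition is imposed in Section \ref{sec:model}. With $\tilde\eta=-\log(1-\eta/R)$ and $w'=(w_2,\ldots,w_d)$, the fiber of $W$ over $z\in X_0$ is the ball $|\xi|^2+R^{-2}|w'|^2<e^{-\tilde\eta}$. The monomials $\xi^k$ are orthogonal on it, with squared norms
\[
n_k=c_kR^{2d}e^{-(k+d)\tilde\eta},\qquad c_k=\pi^dk!/(k+d)!.
\]

The rotations $\xi\mapsto e^{i\theta}\xi$, with $z$ and $w'$ fixed, preserve $W$ and its volume, though they are not holomorphic. Expanding the coefficients of a form in Fourier series in $\theta$, say $v=\sum_kv_k$, we define the space $H_{(s)}$ by
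\[
\|v\|_{(s)}^2=\sum_k(1+k^2)^s\|v_k\|^2\qquad(s\in\R).
\]
The spaces $H_{(s)}$ and $H_{(-s)}$ are dual, smooth bundle maps are bounded on them, and $H^s(W)\subseteq H_{(s)}$ for $s\geq0$.

We call an $(n,q)$-form \emph{horizontal} if it contains no $\dd\overline w_j$. Dropping the factor $\dd w_1\wedge\cdots\wedge\dd w_d$, we view it as an $(m,q)$-form on $X$ depending on $w$. For horizontal forms $g=\sum_{k\geq0}g_k(z)\xi^k$, the identity $\dbar\xi=(1-\xi)\alpha$ gives
\begin{equation}\label{eq:dbar}
(\dbar g)_k=\dbar g_k+\alpha\wedge\big((k+1)g_{k+1}-kg_k\big).
\end{equation}
The formal adjoint $\vartheta$ of $\dbar$ within this class of forms is therefore given by
\begin{equation}\label{eq:adjoint}
n_k(\vartheta g)_k=\dbar^*(n_kg_k)-k\,\iota_\alpha(n_kg_k-n_{k-1}g_{k-1}).
\end{equation}
The next lemma says that $\vartheta g$ is almost orthogonal to all closed forms.

\begin{lem}\label{lem:lift}
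Over $X_0$ there is a smooth bundle map $J$, from horizontal $(n,m-1)$-forms to $(n,m-1)$-forms, such that:
\begin{enumerate}
\item $J-I$ is a finite sum of smooth maps, each multiplied by $1-\xi$, by a component of $w'$, by $\eta$, or by a first derivative of $\eta$,
\item $(f,J\vartheta(g_k\xi^k))=0$ whenever $f\in L^2(W)$ is $\dbar$-closed and $g_k$ is an $(m,m)$-form, compactly supported in $X_0$, with $g_k,\dbar^*g_k\in L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $Z\in T^{1,0}X_0$, set
\[
\nu=\frac{(Z\log R-iZu)w_1e^{-iu}-Z\eta+i\eta Zu}{R-\eta},
\]
\[
A=(\nu+iZu+Z\log R)w-\nu Re^{iu}(1,0,\ldots,0).
\]
Direct substitution shows that $L=Z+A\cdot\partial_w$ satisfies $Lr=(\nu+iZu)r$. Thus $L$ is tangent to $bW$, and it is holomorphic in $w$. Let $L_1,\ldots,L_m$ be the lifts of local holomorphic coordinate fields. They commute, because $[L_j,L_k]$ is a vertical holomorphic field that is complex tangent to a sphere, and such a field vanishes.

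Let $J^*$ send a form to the horizontal form obtained by evaluating its antiholomorphic part on the $\overline L_j$, and let $J$ be the pointwise adjoint. Item (1) follows from the formula for $A$. Since the $\overline L_j$ commute, $J^*\dbar=\dbar_LJ^*$, where $\dbar_L=\sum_j\dd\overline z_j\wedge\overline L_j$. By tangency, $\dbar_L$ can be integrated by parts without boundary terms. Its formal adjoint preserves polynomials in $\xi$, on which $\dbar_L=\dbar$, so it coincides with $\vartheta$ on them. Hence $(f,J\vartheta g)=(J^*\dbar f,g)$ for $g=g_k\xi^k$, if $f$ and $g_k$ are smooth. Item (2) follows by density in the graph norms.
\end{proof}

Let $h$ denote a local primitive of $a$, and let $\lambda(s)$ be the principal Dirichlet eigenvalue of $A_s=-e^{-sh}\Delta e^{sh}$ on $Y$. By the Krein--Rutman theorem it is real and algebraically simple, with a positive eigenfunction $p_s$. It depends only on the class of $a$, and it is even in $s$ because $A_s^*=A_{-s}$.

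\begin{lem}\label{lem:eigenvalue}
We have $\lambda(0)>0$, $\lambda'(s)<0$ for $s>0$, and $\lambda(s)\to-\infty$ as $s\to\infty$. Moreover, the functions $\psi_s=(p_sp_{-s})^{1/2}$ and $b_s=\frac12\log(p_s/p_{-s})$ are smooth on $\overline Y$, and the form $\beta_s=sa+\dd b_s$ satisfies
\begin{equation}\label{eq:ground}
-\Delta\psi_s-|\beta_s|^2\psi_s=\lambda(s)\psi_s.
\end{equation}
\end{lem}

\begin{proof}
Smoothness follows from Hopf's lemma. Both functions $\psi_se^{\pm(sh+b_s)}$ are local eigenfunctions of $-\Delta$ with eigenvalue $\lambda(s)$. Adding and subtracting the two equations gives \eqref{eq:ground} and $\mathrm{div}(\psi_s^2\beta_s)=0$. Normalize $\int\psi_s^2=1$. For $s>0$, first order perturbation theory yields
\[
\lambda'(s)=-2\int\psi_s^2\langle a,\beta_s\rangle=-\frac2s\int\psi_s^2|\beta_s|^2 .
\]
This is negative, as $\beta_s$ is not exact. By \eqref{eq:ground}, the last integral is at least $\lambda(0)-\lambda(s)$. So $(\lambda(0)-\lambda(s))/s^2$ is positive and non-decreasing.
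\end{proof}

\section{An estimate below the critical exponent}\label{sec:estimate}

Let $\cD=(\dbar,\dbar^*)$, $Q(v,v')=(\cD v,\cD v')$ and $Q(v)=Q(v,v)$, for $(n,m)$-forms in $\mathrm{Dom}\,\cD$. We denote by $\|\cdot\|_{-1}$ the norm dual to that of $H^1(W)$. We use the following standard facts \cite{folland_kohn, straube_book}; recall that for $(n,q)$-forms on a K\"ahler manifold the Morrey--Kohn formula has no curvature term.
\begin{enumerate}
\item[(a)] Smooth forms are dense in $\mathrm{Dom}\,\cD$. Also $\|v\|^2\lesssim Q(v)$ and $\|\overline\nabla v\|^2\leq Q(v)$, where $\overline\nabla$ is the $(0,1)$-part of the covariant derivative.
\item[(b)] If $-1\leq\phi\leq0$ is smooth and plurisubharmonic, then the integral of the complex Hessian of $\phi$, acting on $v$, is at most $eQ(v)$.
\item[(c)] Near any point of $\overline W\setminus\Sigma$ a subelliptic estimate holds. If $\Box v=0$ near such a point, all local Sobolev norms of $v$ there are bounded by multiples of $\|v\|$.
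\end{enumerate}
Let $v''$ be the non-horizontal part of $v$. For every neighborhood $O$ of $\Sigma$ and every $\eps>0$,
\begin{equation}\label{eq:concentration}
\|v''\|^2+\int_{W\setminus O}|v|^2\leq\eps Q(v)+C\|v\|_{-1}^2 .
\end{equation}
For the second term this follows from (c). For the first, apply also (b) to $\log(|w|^2+t^2)/|\log t|$, suitably normalized: its Hessian in $w$ on $\{|w|<t\}$ tends to infinity as $t\to0$.

\begin{lem}\label{lem:hardy}
Let $0<s<s_0$. There are a continuous function $\mathfrak b\geq0$ on $X$, with $\mathfrak b>\frac12|\beta_s|^2$ on $\overline Y$, and a constant $c<1$, such that
\[
\int_W\mathfrak b|v|^2\leq cQ(v)+C\|v\|_{-1}^2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:ground}, the first Dirichlet eigenvalue of $-\Delta-|\beta_s|^2$ is positive on $Y$, hence on a slightly larger domain. So there is a smooth $\psi>0$ on $X$ with $-\Delta\psi>|\beta_s|^2\psi$ on $\overline Y$. Let $Z$ be the $(0,1)$-part of $-\mathrm{grad}\log\psi$, and $\iota$ the contraction with $Z$. The operator $\dbar\iota+\iota\dbar-\nabla_Z$ has order zero, preserves the splitting into horizontal and non-horizontal parts, and acts on horizontal $(n,m)$-forms as multiplication by $\mathrm{div}\,Z=-\frac12\Delta\log\psi$. Also $\iota^*v=\iota^*v''$, for reasons of degree. Pairing with $v$, we find
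\begin{align*}
\int\mathrm{div}\,Z\,|v|^2&\leq\big\||Z|v\big\|\big(\|\dbar^*v\|+\|\overline\nabla v\|\big)+C\|v''\|Q(v)^{1/2}\\
&\leq\big\||Z|v\big\|^2+Q(v)+C\|v''\|Q(v)^{1/2}.
\end{align*}
Now $\mathrm{div}\,Z-|Z|^2=-\Delta\psi/2\psi$. Choose $c'<1$ and $\mathfrak b$ with $\frac12|\beta_s|^2<\mathfrak b<-c'\Delta\psi/2\psi$ on $\overline Y$, and apply \eqref{eq:concentration}.
\end{proof}

Consider the rotation invariant sets
\[
\cU_0=W\cap\{\delta<\delta_0/2,\ |\xi|>1/2\},\qquad\cU=\overline W\cap\{\delta<\delta_0,\ |\xi|>1/4\}.
\]

\begin{lem}\label{lem:subcritical}
Let $0<s<s_0$. If $f\in C_0^\infty(\cU_0)$ is an $(n,m-1)$-form and $U=N_m\dbar f$, then
\[
\|U\|_{(s)}+\|\cD U\|_{(s)}\lesssim\|f\|_{(s)}.
\]
\end{lem}

\begin{proof}
Let $\varrho>0$ be smooth on $X$ with $s\log\varrho=b_s$ on $\overline Y$. The field
\[
T=\varrho\,\partial_\theta=i\varrho(w_1-Re^{iu})\partial_{w_1}+\text{conjugate}
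\]
satisfies $Tr=0$, and $\partial r(T)\neq0$ on $\cU$. For every $(0,1)$-field $\overline L$, the field $[\overline L,T]-\beta(\overline L)T$ is annihilated by $\partial r$, where $\beta=\dbar\log(\varrho(w_1-Re^{iu}))$. On $\Sigma$ we have $\beta=\dbar\log\varrho+\alpha$, so that $s^2|\beta|^2=\frac12|\beta_s|^2$ there.

On $\cU$, send $\dd\overline w_1$ to a positive multiple of $\dbar r$, and map the orthogonal complement of the first to that of the second by the unitary part of the orthogonal projection. This gives a unitary identification of the bundles of forms with the product bundles, in which the boundary condition for $\dbar^*$ is the vanishing of a fixed set of coefficients. Let $T$ act on the coefficients in this identification. Then $T$ is skew-adjoint, and its functions preserve supports in $(z,|\xi|)$ and the boundary condition.

Let $v\in\mathrm{Dom}\,\cD$ be smooth and supported in a fixed invariant compact subset of $\cU$. Use local frames $L_1,\ldots,L_n$ with $L_jr=0$ for $j<n$. The derivatives $\overline L_jv$, and all first derivatives of the normal part of $v$, have norm $\lesssim Q(v)^{1/2}$. Integration by parts gives $\|L_jv\|^2\lesssim Q(v)+\|v\|\|v\|_1$ for $j<n$. Hence $\|v\|_1\lesssim\|Tv\|+Q(v)^{1/2}$, and
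\begin{equation}\label{eq:commutator}
[\cD,T]v=\mathcal BTv+Ev,\qquad\|Ev\|\leq\eps\|Tv\|+C_\eps Q(v)^{1/2}
\end{equation}
for all $\eps>0$. Here $\mathcal B=(\beta\wedge,-\iota_\beta)$, so $|\mathcal Bv|=|\beta||v|$.

For $1\ll A\leq A'$, put
\[
F(t)=\left(\frac{A^2+t^2}{1+(t/A')^2}\right)^{s/2},\qquad\Lambda=F(-iT),\qquad M=-iT\,(F'/F)(-iT).
\]
Then $0\leq M\leq s$ and $|F^{(j)}(t)|\leq C_j(A+|t|)^{-j}F(t)$. All constants below are independent of $A'$. We use the symbolic calculus on the circle, that is, we expand the coefficients of $\cD$ in Fourier series and apply Taylor's formula to the multipliers. For $v_A=(A^2-T^2)^{-1/2}v$ it gives $\|v_A\|_1\lesssim Q(v)^{1/2}+A^{-1}\|v_A\|_1$, so $\|v_A\|_1\lesssim Q(v)^{1/2}$ for large $A$. It then gives
\[
Q(Mv)\lesssim Q(v),\qquad Q\big((F'/F)(-iT)v\big)\lesssim A^{-2}Q(v),
\]
\[
\Lambda^{\pm1}\cD\Lambda^{\mp1}v=\cD v\pm i[\cD,T](F'/F)(-iT)v+O(A^{-1}\|v_A\|_1).
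\]
By \eqref{eq:commutator}, $\Lambda^{\pm1}\cD\Lambda^{\mp1}v=\cD v\mp\mathcal BMv+o(1)Q(v)^{1/2}$ as $A\to\infty$. Therefore
\[
\Re Q(\Lambda^{-1}v,\Lambda v)=(1+o(1))Q(v)-\big\||\beta|Mv\big\|^2.
\]
Near $\Sigma$ we have $s^2|\beta|^2<\mathfrak b$, and $M$ commutes with functions of $z$. Applying \eqref{eq:concentration} to $Mv$, we get
\[
\big\||\beta|Mv\big\|^2\leq\int\mathfrak b|v|^2+\eps Q(v)+C_\eps\|v\|_{(-1)}^2,
\]
since $\|\cdot\|_{-1}\lesssim\|\cdot\|_{(-1)}$. By Lemma \ref{lem:hardy}, we may fix $A$ so that
\begin{equation}\label{eq:coercive}
Q(v)\lesssim\Re Q(\Lambda^{-1}v,\Lambda v)+C\|v\|_{(-1)}^2 .
\end{equation}
For finite $A'$ the operators $\Lambda^{\pm1}$ are bounded in the graph norm, so \eqref{eq:coercive} extends to non-smooth $v$.

Let $\chi$ be an invariant cut-off function supported in $\cU$ and equal to $1$ near $\overline{\cU_0}$, and take $v=\Lambda\chi U$. We have $\|U\|\lesssim\|f\|$. By (c), every Sobolev norm of $U$ on a neighborhood of the closure of $\{\chi\neq1\}$ is $\lesssim\|f\|$. Moreover
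\[
Q(\chi U,\Lambda v)=(f,\dbar^*\Lambda v)+([\cD,\chi]U,\cD\Lambda v)-(\cD U,[\cD,\chi]\Lambda v),
\]
which is $O(\|f\|_{(s)}Q(v)^{1/2})$ because $\|\Lambda^{-1}\cD\Lambda v\|\lesssim Q(v)^{1/2}$. Finally $\|v\|_{(-1)}\leq\eps\|v\|+C_\eps\|U\|$. Thus \eqref{eq:coercive} gives $Q(v)\lesssim\|f\|^2_{(s)}$, and hence $\|\Lambda\chi U\|+\|\Lambda\cD\chi U\|\lesssim\|f\|_{(s)}$. Let $A'\to\infty$.
\end{proof}

\section{Four lemmas on a model problem}\label{sec:model}

We now replace the index $k$ in \eqref{eq:dbar} by a continuous variable $x\approx\log k$. On $X_0\times\R$, put
\[
\partial_a=\partial+\overline\alpha\,\partial_x,\qquad\dbar_a=\dbar+\alpha\,\partial_x,\qquad\dd_a=\partial_a+\dbar_a .
\]
These are the operators $\partial$, $\dbar$, $\dd$ along the \emph{leaves} $x-h(z)=\mathrm{const}$. We denote by $\Delta_a$ the Laplacian along the leaves.

Let $x_0$ be a large parameter; implied constants in this section do not depend on it. Put $\jx=x_0+|x-x_0|$. Choose a smooth function $\kappa\approx e^{\jx}$ with $|\kappa^{(j)}|\leq C_j\kappa$ and $\kappa(x)=e^x$ for $x\geq x_0+1$. Define
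\[
\varphi_0=-(d-1)\log R,\quad\varphi_1=\kappa(x)\tilde\eta,\quad\varphi=\varphi_0+\varphi_1,\quad D=e^{\varphi/2}\partial_ae^{-\varphi/2}.
\]
Since $\tilde\eta$ is $e^{-1/\delta}$ times a smooth positive function, for small $\delta_0$ we have, where $\delta>0$,
\begin{equation}\label{eq:cap}
\Delta_a\varphi_1\gtrsim\delta^{-4}\varphi_1,\qquad|\dd_a\partial_x^j\varphi_1|\lesssim\delta^{-2}\varphi_1 .
\end{equation}
Our aim is a solution of $D^*Dp=0$ that grows roughly like $e^{s_0x}$.

On $Y\times\R$ we have $\varphi=\varphi_0$. Let $L_0$ be the Dirichlet realization of $D^*D$ there, and let $L_0(\zeta)$ be the operator on $Y$ obtained by replacing $\partial_x$ with $i\zeta$.

\begin{lem}\label{lem:poles}
Let $\eps>0$ be small. If $\|\dd\varphi_0\|_{C^1(\overline Y)}$ is small enough, depending on $Y$, the metric, $\gamma$ and $\eps$, then:
\begin{enumerate}
\item $L_0(\zeta)^{-1}$ is uniformly bounded on $L^2(Y)$ for $|\Im\zeta|\leq s_0-\eps$,
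\item $L_0(\zeta_*)$ has a non-trivial kernel for some $\zeta_*$ such that $s_*:=-\Im\zeta_*$ satisfies $|s_*-s_0|<\eps$,
\item there are $C,r_0>0$ with the following property: if $|\Im\zeta_0|\leq s_0+2\eps$, there is $\zeta_1\in\C$ such that $\|L_0(\zeta)^{-1}\|\leq C|\zeta-\zeta_1|^{-1}$ for $|\zeta-\zeta_0|<r_0$, $\zeta\neq\zeta_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding an exact form to $a$ only conjugates $L_0(\zeta)$, so we may regard $a$ as independent of $R$. Let $\Theta$ range over a finite-dimensional space of smooth real closed forms on $\overline Y$ that contains $a$ and represents $H^1_{\mathrm{dR}}(Y,\R)$. Let $L(\Theta,s)$ be obtained from $L_0(\zeta)$ by replacing $\zeta a$ with $\Theta-isa$. It has compact resolvent. Up to unitary equivalence, it depends on $\Theta$ only through its class in the compact torus $\mathbb T$ of classes modulo those with periods in $2\pi\mathbb Z$.

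Suppose first that $\varphi_0$ is constant. As the metric is K\"ahler, $2L(\Theta,0)$ is the magnetic Laplacian $(\dd+i\Theta)^*(\dd+i\Theta)$, and $2L(0,s)=A_s$. For real $s$ and $p$ in the domain, \eqref{eq:ground} gives
\begin{align*}
2\Re\big(L(\Theta,s)e^{b_s}p,e^{-b_s}p\big)&=\int|(\dd+i\Theta)p|^2-|\beta_s|^2|p|^2\\
&=\int\psi_s^2\big|(\dd+i\Theta)(p/\psi_s)\big|^2+\lambda(s)|p|^2 .
\end{align*}
Hence $L(\Theta,s)$ is invertible on $\mathbb T\times[-s_0,s_0]$, except at the two points $(0,\pm s_0)$. There the eigenvalue $0$ is algebraically simple, and its derivative in $s$ is non-zero by Lemma \ref{lem:eigenvalue}.

We apply analytic perturbation theory and the implicit function theorem. For small $\Theta$ and $\dd\varphi_0$, and complex $s$ in a fixed disc around $\pm s_0$, the inverse of $L(\Theta,s)$ has exactly one pole and is bounded by a constant divided by the distance to it. The pole tends to $\pm s_0$ as $\Theta,\dd\varphi_0\to0$. Near the rest of $\mathbb T\times[-s_0,s_0]$, the inverse is bounded for small $\dd\varphi_0$, by compactness and a Neumann series. Since $L_0(t-is)=L(ta,s)$, the three statements follow.
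\end{proof}

We fix $\eps<\min\{1/8,s_0/2\}$ as in Lemma \ref{lem:poles} and assume that its conclusions hold. For $d=1$ this is no restriction, because $\varphi_0=0$.

A positive Lipschitz function $\omega(x)$ is \emph{admissible} if $|\omega'|\leq(s_0+1)\omega$. We write $H^N(\omega)$ for the space of functions $f$ on $Y\times\R$ with $\omega\partial_x^jf\in L^2$ for $j\leq N$. For $\mu>0$, let
\[
\cR_0=(L_0+\mu)^{-1},\qquad\cR=(D^*D+\mu1_{Y\times\R})^{-1}.
\]
The second inverse is taken with Dirichlet conditions on $bX_0\times\R$, and is applied to functions on $Y\times\R$ extended by zero.

\begin{lem}\label{lem:resolvents}
There is $\mu>0$ such that, for large $x_0$, all admissible $\omega$ and all $i,N\geq0$, the operators $\cR_0$ and $\cR$ extend to $H^N(\omega)$, and:
\begin{enumerate}
\item $p=\cR f$ satisfies, on $X_0\times\R$ and for $j\leq N$,
\[
\|\omega(1+\varphi_1)^i\partial_x^jp\|+\|\omega(1+\varphi_1)^i\partial_x^jDp\|\lesssim\|f\|_{H^N(\omega)},
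\]
\item on $Y\times\R$ we have $\|(\cR-\cR_0)f\|_{H^N(\omega\jx^{7/8})}\lesssim\|f\|_{H^N(\omega)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal V$ be the completion of $C_0^\infty(X_0\times\R)$ in the norm $\|Dp\|$. We claim that on $\mathcal V$
\begin{equation}\label{eq:energy}
\|p\|+\|\delta^{-2}\varphi_1^{1/2}p\|+\|\jx p\|_{(X_0\setminus Y)\times\R}+\|\jx^{1/2}p\|_{bY\times\R}\lesssim\|Dp\|.
\end{equation}
Multiplying $p$ by $e^{-\varphi_0/2}$, we may assume here that $\varphi_0=0$. The Bochner formula on the leaves reads
\[
\|Dp\|^2=\tfrac12\big\|\big(\dd_a+\tfrac12(\dbar_a\varphi_1-\partial_a\varphi_1)\big)p\big\|^2+\tfrac14\int\Delta_a\varphi_1\,|p|^2 .
\]
By the diamagnetic inequality and \eqref{eq:cap}, this controls $\|\dd_a|p|\|$ and the second term of \eqref{eq:energy}. The first term is bounded by the Poincar\'e inequality for $z\mapsto\|p(z,\cdot)\|_{L^2(\R)}$. Next, $\delta^{-4}\varphi_1\gtrsim\jx^2$ where $\delta\geq2/\jx$. Along the lift to a leaf of a gradient line of $\delta$, the variable $x$ changes by $O(1)$. The last two terms are thus bounded by the elementary inequality
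\[
t^2\int_0^{\delta_0}|g|^2+t|g(0)|^2\lesssim\int_0^{\delta_0}|g'|^2+t^2\int_{3/t}^{\delta_0}|g|^2\qquad(t\gg1).
\]

For a real Lipschitz multiplier $\Omega>0$ we have
\[
\Re(Dp,D(\Omega^2p))=\|D(\Omega p)\|^2-\|(\partial_a\log\Omega)\Omega p\|^2 .
\]
Take $\Omega=\omega(\Gamma+\varphi_1)^i$ with $|\omega'|\leq(s_0+2)\omega$. By \eqref{eq:cap},
\[
|\partial_a\log\Omega|^2\leq C+C_i\Gamma^{-1}\delta^{-4}\varphi_1 .
\]
By \eqref{eq:energy}, the second summand is absorbed if $\Gamma=\Gamma(i)$ is large, and the first is absorbed outside $Y$ if $x_0$ is large. On $Y$ the first is absorbed by a large $\mu$, which we now fix. Thus
\begin{equation}\label{eq:agmon}
\|D(\Omega p)\|^2\lesssim\Re\big[(Dp,D(\Omega^2p))+\mu(p,\Omega^2p)_{Y\times\R}\big].
\end{equation}
This gives (1) for $N=0$, first for compactly supported $f$ and then by continuity.

Now differentiate the equation in $x$. For $l\geq1$, $\partial_x^lD$ is multiplication by a form of size $O(\delta^{-2}\varphi_1)$. Let $e_{i,j}=\|D(\omega(\Gamma+\varphi_1)^i\partial_x^jp)\|$. Then \eqref{eq:agmon} and the second term of \eqref{eq:energy} give
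\[
e_{i,j}\lesssim\|\omega\partial_x^jf\|+\sum_{j'<j}e_{i+2,j'},
\]
and (1) follows by induction on $j$. To justify these steps, truncate $\omega$ and $\kappa$ (replacing $\kappa$ by $\kappa/(1+\kappa/k)$, with $k$ large), use difference quotients, and pass to weak limits.

The same argument applies to $\cR_0$, which commutes with $\partial_x$. Elliptic boundary regularity on the leaves shows that the conormal derivative of $\cR_0f$ satisfies $\|\omega\,\partial_\nu\cR_0f\|_{bY\times\R}\lesssim\|\omega f\|$. Extend $\cR_0f$ by zero and put $p_1=\cR f-\cR_0f$. By Green's formula,
\[
(Dp_1,Dp')+\mu(p_1,p')_{Y\times\R}=-(\partial_\nu\cR_0f,p')_{bY\times\R}\qquad(p'\in\mathcal V).
\]
Taking $p'=\omega^2\jx p_1$ and using \eqref{eq:agmon} and the last term of \eqref{eq:energy}, we get $\|D(\omega\jx^{1/2}p_1)\|\lesssim\|\omega f\|$. The same term then gives $\|\omega\jx p_1\|_{bY\times\R}\lesssim\|\omega f\|$. Taking instead $p'=\cR_0f'$, we get $(p_1,f')_{Y\times\R}=-(p_1,\partial_\nu\cR_0f')_{bY\times\R}$. By duality,
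\[
\|(\cR-\cR_0)f\|_{H^0(\omega\jx)}\lesssim\|f\|_{H^0(\omega)}.
\]
Complex interpolation with the boundedness of $\cR-\cR_0$ on $H^{8N}(\omega)$ gives (2). The constants are uniform, since all weights have bounded logarithmic derivative.
\end{proof}

Put $\rho=\jx^{-3/4}$ and define a convex function $\Phi$ by
\[
\Phi''=\rho^2,\qquad\Phi'(x_0)=s_*,\qquad\Phi(x_0)=0 .
\]
Then $|\Phi'-s_*|\leq2x_0^{-1/2}$, so $|\Phi'-s_0|<2\eps$ for large $x_0$. The convexity of $\Phi$ allows us to solve across the poles of $L_0(\zeta)^{-1}$, with a loss smaller than the gain in Lemma \ref{lem:resolvents}(2).

\begin{lem}\label{lem:inverse}
For large $x_0$, the operator $I-\mu\cR_0$ has a linear right inverse $\mathcal S:H^N(\rho^{-1}e^{-\Phi})\to H^N(e^{-\Phi})$, with norm bounded independently of $x_0$.
\end{lem}

\begin{proof}
Let $f\in L^2(Y\times\R)$ have compact support and put $g=(I-\mu\cR_0)f$. The Fourier transforms in $x$ are holomorphic for $|\Im\zeta|<s_0+1$, and $\hat f=(I+\mu L_0(\zeta)^{-1})\hat g$ away from the poles. Let $\Im\zeta_0=s$ with $|s|\leq s_0+2\eps$, let $0<t<r_0$, and let $y\in\R$. A fixed proportion of the circles with center $\zeta_0$ and radius in $[t/2,t]$ stay at distance at least $t/8$ from the point $\zeta_1$ of Lemma \ref{lem:poles}(3). On them $\|\hat f\|\lesssim t^{-1}\|\hat g\|$. The mean value inequality for $e^{i(\zeta-\zeta_0)y}\hat f(\zeta)$ gives
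\[
\|\hat f(\zeta_0)\|^2\lesssim t^{-4}\int_{|\zeta-\zeta_0|<t}e^{-2(\Im\zeta-s)y}\|\hat g(\zeta)\|^2\,\dd\Re\zeta\,\dd\Im\zeta .
\]
Integrating in $\Re\zeta_0$ and using Plancherel's theorem, we obtain
\begin{equation}\label{eq:division}
\int|f|^2e^{2sx}\lesssim t^{-2}\int|g|^2e^{2sx+2t|x-y|}.
\end{equation}

On the interval $|x-y|\leq1/\rho(y)$ we have $\rho(x)\approx\rho(y)$. Hence $\Phi(x)-\Phi(y)-\Phi'(y)(x-y)$ is bounded on that interval and, by convexity, is at least $c\rho(y)|x-y|-C$ for all $x$. Take $s=\Phi'(y)$ and $t=c\rho(y)/2$ in \eqref{eq:division}, and multiply by $\rho(y)^3e^{2\Phi(y)-2sy}$:
\[
\rho(y)^3\int_{|x-y|\leq1/\rho(y)}|f|^2e^{2\Phi}\lesssim\int|g|^2e^{2\Phi(x)}\rho(y)e^{-c\rho(y)|x-y|}.
\]
The integral $\int\rho(y)e^{-c\rho(y)|x-y|}\dd y$ is bounded uniformly in $x$. This is clear for the part where $\langle y\rangle\approx\jx$, and elsewhere $\rho(y)|x-y|\gtrsim\langle y\rangle^{1/4}$. Integration in $y$ therefore yields
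\[
\|\rho e^\Phi f\|\lesssim\|e^\Phi(I-\mu\cR_0)f\|.
\]
As $\cR_0$ is symmetric, duality gives the lemma for $N=0$. For general $N$, conjugate by $(s_0+2+\partial_x)^N$. This operator commutes with $\cR_0$ and maps $H^N(\omega)$ isomorphically onto $H^0(\omega)$ for every admissible $\omega$.
\end{proof}

We will need cut-offs in $x$ that commute with $\dbar_a$. Note that $\dbar_a(x-\log R-iu)=0$. Choose $c>0$ with $c|u|<\pi/4$ on $X_0$, and put
\[
E_\ell=\exp\big(-e^{c(x-\ell-\log R-iu)}\big)\qquad(\ell>0).
\]
Then $\dbar_aE_\ell=\partial_a\overline E_\ell=0$. The functions $E_\ell$ and their $x$-derivatives are bounded uniformly in $\ell$, and decay faster than any exponential as $x\to+\infty$. Moreover $E_\ell\to1$ pointwise as $\ell\to\infty$.

\begin{lem}\label{lem:solution}
For large $x_0$ there is a weak solution $p$ of $D^*Dp=0$ on $X_0\times\R$ such that:
\begin{enumerate}
\item $e^{-\Phi}(1+\varphi_1)^i\partial_x^jp$ and $e^{-\Phi}(1+\varphi_1)^i\partial_x^jDp$ are in $L^2$ for all $i\geq0$ and $j\leq3$,
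\item $e^{-(s_0-2\eps)x}Dp$ is not in $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_*\neq0$ be in the kernel of $L_0(\zeta_*)$. The function $f_*=e^{i\zeta_*x}p_*$ satisfies $f_*=\mu\cR_0f_*$. It belongs to $H^3(e^{-\Phi})$, because $\Phi$ is strictly convex and $\Phi'(x_0)=s_*$. By Lemmas \ref{lem:resolvents} and \ref{lem:inverse}, the operator $\mu\mathcal S(\cR-\cR_0)$ has norm $O(x_0^{-1/8})$ on this space. So there is $f\neq0$ in $H^3(e^{-\Phi})$ with $f=f_*+\mu\mathcal S(\cR-\cR_0)f$. Applying $I-\mu\cR_0$, we find
\begin{equation}\label{eq:fixed}
(I-\mu\cR_0)f=\mu(\cR-\cR_0)f .
\end{equation}
Thus $p=\mu\cR f$ equals $f$ on $Y\times\R$ and solves $D^*Dp=0$. Item (1) follows from Lemma \ref{lem:resolvents}(1).

Let $s=s_0-2\eps$ and suppose that $e^{-sx}Dp\in L^2$. Multiplication by $\overline E_\ell\,e^{-s(x-\log R+iu)}$ commutes with $D$. Since $\Phi'>s$, it maps $p$ into $\mathcal V$. Applying \eqref{eq:energy} and letting $\ell\to\infty$, we get $e^{-sx}p\in L^2$. By Lemma \ref{lem:poles}(1), $I-\mu\cR_0$ is invertible on $H^0(e^{-sx})$. Then \eqref{eq:fixed} and Lemma \ref{lem:resolvents}(2) give $\|e^{-sx}f\|\lesssim x_0^{-7/8}\|e^{-sx}f\|$. For large $x_0$ this forces $f=0$, a contradiction.
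\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose $\eps$ as in Section \ref{sec:model} and so small that $s_1:=s_0+2\eps\leq s$. Put $s_2=s_0-2\eps$, so that $0<s_2<s_0$ and $s_1-s_2\leq1/2$. The assumption on $R$ is the one needed in Lemma \ref{lem:poles}. Fix $x_0$ and $p$ as in Lemma \ref{lem:solution}; constants may now depend on them. \newline

We first transfer forms from the model to $W$. Let $\chi_0\in C_0^\infty(\{\delta<\delta_0/2\})$ be equal to $1$ near $\overline Y$, and put
\[
\tau_k=k+d,\qquad y_k=\log\tau_k,\qquad H=\exp\big(-\tfrac{d+1}2(\log R+iu)\big).
\]
If $V$ is an $(m,q)$-form on $X_0$ depending on $x$, define
\[
\cI V=\chi_0H\sum_{y_k\geq x_0+2}\tau_k^{(d-1)/2}\,V(\cdot,y_k)\,\xi^k,
\]
\[
[V]^2=\sum_{i+j\leq3}\int_{x>x_0+1}(1+\varphi_1)^{2i}|\partial_x^jV|^2e^{-\varphi-2s_1x}.
\]
Since $c_k\approx\tau_k^{-d}$ and $n_k=c_kR^{d+1}e^{-\varphi(\cdot,y_k)}$, we have
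\begin{equation}\label{eq:norm}
\|\cI V\|_{(t)}^2\approx\sum_k\tau_k^{2t-1}\int_{X_0}\chi_0^2\,(|V|^2e^{-\varphi})(\cdot,y_k).
\end{equation}
The spacing of the $y_k$ is comparable to $1/\tau_k$. So, for a function $F$ with values in a Hilbert space,
\begin{equation}\label{eq:sampling}
\sum_k\tau_k^{2t-1}\sup_{y_{k-1}\leq x\leq y_{k+1}}\|F(x)\|^2\lesssim\int_{x_0+1}^\infty e^{2tx}\big(\|F\|^2+\|F'\|^2\big)\,\dd x .
\end{equation}
In particular $\|\cI V\|_{(-s_1)}\lesssim[V]$.

Let $\dbar_a^\dagger=e^\varphi(\dbar^*-\iota_\alpha\partial_x)e^{-\varphi}$ be the formal adjoint of $\dbar_a$ for the weight $e^{-\varphi}$. We claim that
\begin{equation}\label{eq:transfer}
\|\dbar\cI V-\cI\dbar_aV\|_{(-s_2)}+\|\vartheta\cI V-\cI\dbar_a^\dagger V\|_{(-s_2)}+\|(J-I)\cI V\|_{(-s_2)}\lesssim[V],
\end{equation}
each term being taken in the degree where it is defined. By \eqref{eq:norm} and \eqref{eq:sampling}, it is enough to gain a factor $\tau_k^{-1/2}$ in the $k$-th Fourier mode, at the cost of powers of $\varphi_1$ and $x$-derivatives of total order at most two. The first few modes are harmless, and $e^{-\varphi}$ changes by a bounded factor on $[y_{k-1},y_{k+1}]$.

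Write $g_k=\tau_k^{(d-1)/2}HV(\cdot,y_k)$. By Taylor's formula, with relative errors $O(\tau_k^{-1})$ involving two $x$-derivatives,
\begin{align*}
(k+1)g_{k+1}-kg_k&\simeq\tau_k^{(d-1)/2}H\,\big(\partial_x+\tfrac{d+1}2\big)V,\\
k(n_kg_k-n_{k-1}g_{k-1})&\simeq c_k\tau_k^{(d-1)/2}\,\overline H^{-1}\big(\partial_x-\tfrac{d+1}2\big)(e^{-\varphi}V).
\end{align*}
Here we used $R^{d+1}H=\overline H^{-1}$ and $c_{k-1}/c_k=1+d/k$. Insert these expressions in \eqref{eq:dbar} and \eqref{eq:adjoint}. The terms with $\frac{d+1}2$ cancel against those produced by $\dbar H=-\frac{d+1}2H\alpha$, and the $z$-derivatives of $V$ match exactly. What remains comes from $\dd\chi_0$, and
\[
|\dd\chi_0|+\eta+|\dd\eta|\lesssim\tilde\eta^{1/2}=\tau_k^{-1/2}\varphi_1(\cdot,y_k)^{1/2}.
\]
This bounds the first two terms in \eqref{eq:transfer}. For the third we use Lemma \ref{lem:lift}(1). The factors $\eta$ and $\dd\eta$ have just been estimated. Multiplication by $1-\xi$ replaces $g_k$ with $g_k-g_{k-1}$, which gains $\tau_k^{-1}$. For $j\geq2$, the squared norm of $w_j\xi^k$ on a fiber is $O(n_k/\tau_k)$. This proves \eqref{eq:transfer}. \newline

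Let $V$ be $e^{\varphi/2}p$ times the volume form of $X$, and let $G=\dbar_a^\dagger V$, an $(m,m-1)$-form. Then $|G|=e^{\varphi/2}|Dp|$, and the equation $D^*Dp=0$ says that $\dbar_aG=0$. By Lemma \ref{lem:solution}(1), the norms $[\overline E_\ell V]$, $[\overline E_\ell G]$ and $[E_\ell G]$ are bounded uniformly in $\ell$. We also have
\[
\dbar_a(E_\ell G)=0,\qquad\dbar_a^\dagger(\overline E_\ell V)=\overline E_\ell G .
\]
Hence \eqref{eq:transfer} gives, uniformly in $\ell$,
\begin{equation}\label{eq:almost}
\|\dbar\cI(E_\ell G)\|_{(-s_2)}\lesssim1,\qquad\|J\vartheta\cI(\overline E_\ell V)-\cI(\overline E_\ell G)\|_{(-s_2)}\lesssim1 .
\end{equation}
For fixed $\ell$ all these series converge rapidly in $L^2$. As $\ell\to\infty$, both $\cI(E_\ell G)$ and $\cI(\overline E_\ell G)$ tend to $\cI G$ in $H_{(-s_1)}$, by dominated convergence in \eqref{eq:norm}. \newline

Suppose that item (1) of the theorem is false. Let $f\in C_0^\infty(\cU_0)$ and $U=N_m\dbar f$, so that $f=B_{m-1}f+\dbar^*U$. By assumption, both summands belong to $H_{(s_1)}$. The first is $\dbar$-closed, so Lemma \ref{lem:lift}(2) and \eqref{eq:almost} give
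\[
|(B_{m-1}f,\cI(\overline E_\ell G))|\lesssim\|B_{m-1}f\|_{(s_2)}.
\]
For the second, \eqref{eq:almost} gives
\[
|(\dbar^*U,\cI(E_\ell G))|=|(U,\dbar\cI(E_\ell G))|\lesssim\|U\|_{(s_2)}.
\]
By Lemma \ref{lem:subcritical}, both right hand sides are $\lesssim\|f\|_{(s_2)}$. Letting $\ell\to\infty$ and adding, we get
\[
|(f,\cI G)|\lesssim\|f\|_{(s_2)}\qquad\forall f\in C_0^\infty(\cU_0),
\]
with a constant independent of $f$. Such forms are dense among the elements of $H_{(s_2)}$ that vanish outside $\cU_0$. So the restriction of $\cI G$ to $\cU_0$ belongs to $H_{(-s_2)}$.

On each fiber over $X_0$, the set $\{|\xi|>1/2\}$ carries a fraction of the norm of $\xi^k$ that is bounded below independently of $k$. Therefore $\cI G\in H_{(-s_2)}$, which by \eqref{eq:norm} means
\[
\sum_k\tau_k^{-2s_2-1}\int_{X_0}\chi_0^2\,|Dp(\cdot,y_k)|^2<\infty .
\]
Replacing this sum by an integral in $x$ causes an error controlled by $e^{-(s_2+1)x}\partial_xDp$. Removing $\chi_0$ causes an error controlled by $e^{-(s_2+1/2)x}\varphi_1^{1/2}Dp$. Both are square integrable on $\{x>x_0\}$ by Lemma \ref{lem:solution}(1), since $s_2+1/2\geq s_1>\Phi'$. On $\{x<x_0+3\}$ we have $e^{-s_2x}\lesssim e^{-\Phi}$. Thus $e^{-s_2x}Dp\in L^2(X_0\times\R)$, contradicting Lemma \ref{lem:solution}(2). This proves item (1).

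Item (2) follows from the standard identities (cf.~\cite{boas_straube_equivalence})
\[
B_{m-1}f=f-\dbar^*N_m\dbar f=\dbar\,\dbar^*N_{m-1}f=\dbar N_{m-2}\dbar^*f\qquad(f\in C_0^\infty(W)),
\]
the second being available for $m\geq2$ and the third for $m\geq3$. The proof is complete.

\section{Further remarks and some open problems}\label{sec:open}

The exponent $s_0$ generalizes the one found by Barrett. Let $Y=\{|\log|z||<L\}$ and $u=t\log|z|^2$. In the cylindrical metric, $\lambda(s)=\pi^2/4L^2-4t^2s^2$. So $s_0$ is $\pi$ divided by the total winding $4|t|L$, as in \cite{barrett_worm}. For every worm, Lemma \ref{lem:subcritical} shows that below $s_0$ no derivatives are lost in the direction transverse to the complex tangent space, for data supported near $\Sigma$. \newline

Theorem \ref{thm:main} leaves open the operators $N_q$ with $q<m-2$, and Condition R when $m\geq2$. For $B_0$, the natural substitute for $L_0(\zeta)$ is the Toeplitz operator with symbol $e^{\zeta u}$ on a Bergman space of $Y$. No maximum principle is available for it, and we do not know whether $\gamma\neq0$ forces it to be non-invertible for some $\zeta\in\C$.

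For $d\geq2$, the assumption on $R$ enters only through Lemma \ref{lem:poles}. The weight $\varphi_0$ acts there as a magnetic field, which we treat as a small perturbation. It would be interesting to remove this assumption.

Finally, we have not treated arbitrary domains with the four properties listed in \cite[Theorem 1]{calamai_dallara}. Our argument uses the shape of the cap through \eqref{eq:cap}, and through the fact that at frequency $e^x$ it leaves a layer of width $O(1/x)$ around $Y$. Since $\Phi''$ must be integrable, a layer whose width is not square integrable in $x$ would require a different idea.

\begin{thebibliography}{99}
\bibitem{agmon_nirenberg} Agmon, Shmuel, and Nirenberg, Louis. \emph{Properties of solutions of ordinary differential equations in Banach space.} Communications on Pure and Applied Mathematics 16 (1963)
\bibitem{barrett_worm} Barrett, David E. \emph{Behavior of the Bergman projection on the Diederich--Forn\ae ss worm.} Acta Mathematica 168 (1992)
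\bibitem{barrett_sectorial} Barrett, David E. \emph{The Bergman projection on sectorial domains.} Contemporary Mathematics 212 (1998)
\bibitem{barrett_sahutoglu} Barrett, David E., and \c{S}ahuto\u{g}lu, S\"onmez. \emph{Irregularity of the Bergman projection on worm domains in $\C^n$.} Michigan Mathematical Journal 61 (2012)
\bibitem{bedford_fornaess} Bedford, Eric, and Forn\ae ss, John Erik. \emph{Domains with pseudoconvex neighborhood systems.} Inventiones Mathematicae 47 (1978)
\bibitem{boas_straube_equivalence} Boas, Harold P., and Straube, Emil J. \emph{Equivalence of regularity for the Bergman projection and the $\dbar$-Neumann operator.} Manuscripta Mathematica 67 (1990)
\bibitem{boas_straube} Boas, Harold P., and Straube, Emil J. \emph{De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\dbar$-Neumann problem.} The Journal of Geometric Analysis 3 (1993)
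\bibitem{calamai_dallara} Calamai, Simone, and Dall'Ara, Gian Maria. \emph{Higher dimensional worm domains.} arXiv:2410.08736 (2024)
\bibitem{christ} Christ, Michael. \emph{Global $C^\infty$ irregularity of the $\dbar$-Neumann problem for worm domains.} Journal of the American Mathematical Society 9 (1996)
\bibitem{dallara_mongodi} Dall'Ara, Gian Maria, and Mongodi, Samuele. \emph{The core of the Levi distribution.} Journal de l'\'Ecole polytechnique, Math\'ematiques 10 (2023)
\bibitem{diederich_fornaess} Diederich, Klas, and Forn\ae ss, John Erik. \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle.} Mathematische Annalen 225 (1977)
\bibitem{folland_kohn} Folland, Gerald B., and Kohn, Joseph J. \emph{The Neumann Problem for the Cauchy--Riemann Complex.} Annals of Mathematics Studies 75, Princeton University Press (1972)
\bibitem{holland} Holland, Charles J. \emph{A minimum principle for the principal eigenvalue for second-order linear elliptic equations with natural boundary conditions.} Communications on Pure and Applied Mathematics 31 (1978)
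\bibitem{hormander} H\"ormander, Lars. \emph{The Analysis of Linear Partial Differential Operators I.} Springer (1983)
\bibitem{kiselman} Kiselman, Christer O. \emph{A study of the Bergman projection in certain Hartogs domains.} Proceedings of Symposia in Pure Mathematics 52, Part 3 (1991)
\bibitem{krantz_peloso_stoppato} Krantz, Steven G., Peloso, Marco M., and Stoppato, Caterina. \emph{On a higher-dimensional worm domain and its geometric properties.} arXiv:2406.04905 (2024)
\bibitem{straube_book} Straube, Emil J. \emph{Lectures on the $\mathcal{L}^2$-Sobolev Theory of the $\dbar$-Neumann Problem.} European Mathematical Society (2010)
\bibitem{wyz} Wang, Qianyun, Yuan, Yuan, and Zhang, Xu. \emph{Analytic discs and compactness of the $\dbar$-Neumann operator.} arXiv:2609.01561 (2026)
\end{thebibliography}
\end{document}
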